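# The Hilbert series of the graded algebras associated with arbitrary braidings

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $V$ be a finite dimensional vector space over a field $\Bbbk$. A *braiding* on $V$ is an invertible operator $R$ on $V\otimes V$ such that
$$(R\otimes1)(1\otimes R)(R\otimes1)=(1\otimes R)(R\otimes1)(1\otimes R).$$
Together with a scalar $q\ne0$ it determines the $R$-symmetric algebra $\mathbb S(V,R)$, the quotient of the tensor algebra $\mathbb T(V)$ by the ideal generated by $\operatorname{Im}(R-q)$. The Faddeev–Reshetikhin–Takhtajan bialgebra $A(R)$ [21] and the algebra $A(R',R)$ attached to a pair of braidings [15] are special cases of this construction. These algebras are quadratic, but the Hilbert series $H_A(t)=\sum(\dim A_n)t^n$ of a quadratic algebra need not be rational [22].

For Hecke symmetries, which satisfy $(R-q)(R+1)=0$, the study of these series goes back to Gurevich [13]. Phùng Hô Hai [14] and Davydov [8] proved that they are rational, with positive poles and negative zeros, when the Hecke algebras are semisimple. Skryabin [24] reached the same conclusion at roots of unity under his 1-dimensional source condition. All three proofs depend on the relation between Hecke algebras and symmetric functions. For the braiding defined by a finite quandle, Davis and Schlank [7] showed that the Hilbert function is eventually a polynomial. There suitable powers of the generators are central.

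Neither tool is available for a general braiding. Nevertheless, rationality and positivity of the poles follow from the braid equation alone. Our main result is

**Theorem 6.2.** *Let $R$ be any braiding on a finite dimensional vector space $V$ over any field, and let $q\neq0$. Then*
$$H_{\mathbb S(V,R)}(t)=f_1(t)/f_0(t)$$
*where $f_0,f_1\in\mathbb Z[t]$ have constant term $1$, all roots of $f_0$ are positive real numbers, and $f_0$ has at most $\dim V$ distinct roots. The same holds for $A(R)$ and $A(R',R)$, for any second braiding $R'$, with $\dim V$ replaced by the number of generators.*

We assume no polynomial relation for $R$, no semisimplicity and no closedness. The theorem is a special case of Theorem 6.1, a Hilbert–Serre theorem for quantum commutative algebras over an arbitrary coquasitriangular bialgebra.

There are two further consequences. The Gelfand–Kirillov dimension of a coquasitriangular bialgebra is an integer or infinite (Corollary 6.3); the corresponding problem for general Hopf algebras is discussed in [4]. Also, for each $i$ the braid group homology $H_i(B_n,V^{\otimes n})$ has a rational generating function in $n$ (Theorem 7.1). For the braidings coming from groups and racks this is the homology of Hurwitz spaces, studied in [10], [2], [16]. Unlike those papers, we obtain no stable range.

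The proof imitates restriction to a Borel subgroup. Since the poles may be irrational, the graded pieces of $V$ cannot be vector spaces, and we work in categories with a real valued dimension. Section 2 constructs such categories by minimizing ranks. In section 3 this is used to supply $V$ with a dual. Section 4 treats the case where the relevant tensor category is finite. If it is not finite, we show in section 5 that one of the generating objects can be split, and that this can happen only a bounded number of times.

Several ideas are borrowed. Etingof and Penneys [12] showed that a linear relation among $n!$ braids produces duals, and Lemmas 1.1 and 3.1 are variants of their argument. An extremal choice of rank forcing flatness occurs in Skryabin's work on comodule algebras [23]. The counting in Lemma 4.1 is Regev's [20]. Lemma 5.1 adapts Berkovich's proof that a Banach ring has nonempty spectrum [1]. The algebra used in Lemma 5.2 is modelled on Popov's contraction [19]. The filtration in Proposition 5.3 is analogous to the one used by Brown and Goodearl [5] for $R$-matrices of triangular shape.

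## 1. Preliminaries

We refer to [11] for monoidal categories and module categories. Associativity constraints are suppressed, $X^n$ means $X^{\otimes n}$, and questions of size are settled by choosing a universe. A function on objects is *additive* if it is additive on short exact sequences.

A *measured category* is an abelian monoidal category with biexact tensor product and an additive real function $\dim$ such that
$$\dim(X\otimes Y)=\dim X\cdot\dim Y,\qquad\dim\mathbf 1=1,\qquad\dim X>0\ \text{ for }X\ne0.$$
The finite dimensional comodules over a bialgebra are an example. In a measured category the tensor product of nonzero morphisms is nonzero. The object $\mathbf 1$ is simple, since for $U\subset\mathbf 1$ the map $U\otimes(\mathbf 1/U)\to\mathbf 1/U$ is both injective and zero. Thus $\operatorname{End}\mathbf 1$ is a field, called the ground field.

Suppose that the category is also rigid. Then $\dim X\cdot\dim X^*\ge1$ for $X\neq0$. If $X$ has a filtration with $m$ nonzero factors, the Cauchy–Schwarz inequality gives
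$$m^2\le\dim X\cdot\dim X^*.\tag{1.1}$$
So all objects have finite length. The space $\operatorname{Hom}(X,Y)\cong\operatorname{Hom}(\mathbf 1,Y\otimes X^*)$ has dimension at most $\dim Y\cdot\dim X^*$. We speak of a *measured tensor category* if, in addition, $\otimes$ is bilinear over the ground field. This is automatic when each object is a subquotient of an object with a half-braiding.

A *tensor functor* is a faithful exact monoidal functor. It may enlarge the ground field, and it need not preserve $\dim$. A functor $F$ from a braided category to $\mathcal D$ is *central* if it is given a braided lift to the centre $Z(\mathcal D)$. The half-braiding $c_{X,M}:FX\otimes M\to M\otimes FX$ is then natural in $M$ for all morphisms of $\mathcal D$. The centre of a measured tensor category is again one. The same is true of Deligne products over an algebraically closed field.

A tensor category is *finite* if and only if all its objects are subquotients of multiples of one object [9, 2.14]. Its centre is then finite too, being the category of modules over the right exact monad $M\mapsto\int^XX^*\otimes M\otimes X$. On a finite tensor category over an algebraically closed field the only possible function $\dim$ is the Frobenius–Perron dimension [11, 3.3].

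Algebras and modules are taken in the ind-completion, and modules are right modules. An algebra in a braided category is *commutative* if its multiplication is unchanged by composition with the braiding. For such an algebra $A$, right ideals are two-sided. Each module $M$ has a left action $\lambda_M:A\otimes M\to M$, obtained from the right action by means of $c_{M,A}^{-1}$. This is a homomorphism of right modules, and $\lambda_{X\otimes M}(c_{X,A}\otimes1)=1_X\otimes\lambda_M$. If $M$ is generated by the image of a rigid object $X$, then
$$A/\operatorname{Ann}M\ \text{ embeds in the module }\ X^*\otimes M.\tag{1.2}$$
Denote by $\mathbf e_i$ the standard basis of $\mathbb Z^s$. An $\mathbb N^s$-graded algebra is *standard* if $A_0=\mathbf 1$ and $A$ is generated by the components $A_{\mathbf e_i}$, which are objects of the category itself.

Let $\sigma_i$ be the generators of the braid groups. In $B_{n+1}$ put $\gamma_j=\sigma_n\sigma_{n-1}\cdots\sigma_j$ for $j\le n$, and $\gamma_{n+1}=1$. Since $\gamma_i\sigma_l=\sigma_{l-1}\gamma_i$ for $l>i$, we have
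$$\gamma_i\gamma_j^{-1}\in B_n\sigma_nB_n\ \text{ if }i<j,\qquad\gamma_i\gamma_j^{-1}\in B_n\sigma_n^{-1}B_n\ \text{ if }i>j.\tag{1.3}$$

A *valuation* on a measured category is a real function $\nu$ on nonzero objects, extended by $\nu(0)=-\infty$, such that

- (V1) $\nu(X')\le\nu(X)$ whenever $X'$ is a subquotient of $X$,
- (V2) $\nu(X\oplus X')=\max(\nu(X),\nu(X'))$,
- (V3) $\nu(X\otimes X')=\nu(X)+\nu(X')$.

The *trivial* valuation is $0$ on all nonzero objects.

**Lemma 1.1.** *Let $\nu$ be a valuation on a braided measured category, and let $Y\ne0$ be an object for which the dimension of $\operatorname{End}Y^n$ grows at most exponentially. There exist $n\ge1$ and $u_1,\dots,u_{n+1}\in\operatorname{End}Y^n$ such that $\nu(\sum\operatorname{Im}u_j)=n\nu(Y)$, while*
$$r=\sum_j(u_j\otimes1_Y)\gamma_j\quad\text{satisfies}\quad\nu(\operatorname{Im}r)<(n+1)\nu(Y).$$

*Proof.* The endomorphisms $u$ with $\nu(\operatorname{Im}u)<n\nu(Y)$ form an ideal of $\operatorname{End}Y^n$. Let $Q_n$ be the factor algebra. The formula for $r$ defines a linear map $Q_n^{\oplus(n+1)}\to Q_{n+1}$, which is injective for $n=0$. If it were injective for all $n$, we would have $\dim Q_n\ge n!$ for all $n$. $\square$

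## 2. Tensor categories constructed from additive functions

Let $\mathcal C$ be a braided measured category and $\mathcal M$ an abelian left $\mathcal C$-module category, the action being exact in both variables. Denote by $\mathcal E$ the category of additive $\mathcal C$-module functors $\mathcal M\to\mathcal M$. It is abelian, with kernels and cokernels computed objectwise, and it is monoidal under composition. The composite $GL$ is exact in $G$, but in general not in $L$.

For $X\in\mathcal C$ the braiding makes $X\otimes-$ a module functor, again denoted by $X$. The structure isomorphisms $XG\cong GX$ of module functors are half-braidings. So $\mathcal C\to\mathcal E$ is an exact central functor.

Call $G\in\mathcal E$ *bounded* if $WG$ is a subquotient of $X$ for some $W,X\in\mathcal C$ with $W\ne0$. The full subcategory $\mathcal E_b$ of bounded functors is closed under subquotients, finite sums and composition.

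**Proposition 2.1.** *Let $M_0\in\mathcal M$, and let $\rho\ge0$ be an additive function on the subquotients of the objects $X\otimes M_0$ such that $\rho(M_0)=1$ and $\rho(X\otimes M)=\dim X\cdot\rho(M)$. Then some Serre quotient of $\mathcal E_b$ has a full subcategory $\mathcal D$ with the following properties:*

(i) *$\mathcal D$ contains all exact bounded functors and is closed under kernels and cokernels,*

(ii) *$\mathcal D$ is a measured category under composition,*

(iii) *the exact central functor $F:\mathcal C\to\mathcal D$ preserves dimensions.*

*Proof.* Let $\mathcal K$ be the set of additive functions $\tau\ge0$ on $\mathcal E_b$ with $\tau(\mathbf 1)=1$ and $\tau(XG)=\dim X\cdot\tau(G)$. It is compact for pointwise convergence. It contains the function $G\mapsto\rho(W\otimes G(M_0))/\dim W$, where $W$ is as in the definition of boundedness.

If $\tau(L)>0$, the formula $\tau_L(G)=\tau(GL)/\tau(L)$ defines an element of $\mathcal K$. If $\tau(L)=0$, then $\tau(GL)=0$ for all $G$, because $WGL$ is a subquotient of $XL$. By Zorn's lemma there is a minimal nonempty closed subset $\mathcal K'\subset\mathcal K$ stable under all operations $\tau\mapsto\tau_L$.

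Let $\overline{\mathcal E}$ be the quotient of $\mathcal E_b$ by the objects on which every $\tau\in\mathcal K'$ vanishes. If $G$ or $L$ is such an object, so is $GL$. Composition therefore gives a bifunctor $\overline{\mathcal E}\times\mathcal E_b\to\overline{\mathcal E}$, exact in the first variable. Let $\mathcal D$ consist of those $G\in\overline{\mathcal E}$ for which $L\mapsto GL$ is exact. For such $G$ this functor descends to an exact endofunctor of $\overline{\mathcal E}$. Hence $\mathcal D$ is monoidal. It contains the exact bounded functors.

Let $f$ be a morphism in $\mathcal D$ and $Q$ its image in $\overline{\mathcal E}$. For an exact sequence $0\to L'\to L\to L''\to0$ in $\mathcal E_b$ the snake lemma gives a connecting map $\delta:(\operatorname{Ker}f)L''\to(\operatorname{Coker}f)L'$, and
$$\tau(QL)-\tau(QL')-\tau(QL'')=\tau(\operatorname{Im}\delta)\ge0\qquad(\tau\in\mathcal K').\tag{2.1}$$
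Let $\kappa$ be the minimum of $\tau(Q)$ on $\mathcal K'$. By stability, $\tau(QL)\ge\kappa\,\tau(L)$ for all $\tau\in\mathcal K'$ and all $L$.

Suppose that $\tau$ attains the minimum. Given $L$, choose $W\neq0$ and $X$ in $\mathcal C$ such that $X$ has a filtration with factors $L_1$, $L_2=WL$, $L_3$. Then
$$\kappa\dim X=\tau(QX)\ge\sum_i\tau(QL_i)\ge\kappa\sum_i\tau(L_i)=\kappa\dim X.$$
Equality holds in each term. Since $QW\cong WQ$, we get $\tau(QL)=\kappa\,\tau(L)$. Thus the minimizers form a closed stable subset, which must be all of $\mathcal K'$.

Now $\tau(QL)$ is additive in $L$ for each $\tau\in\mathcal K'$, so $\delta=0$ by (2.1). Hence $\operatorname{Ker}f$ and $\operatorname{Coker}f$ lie in $\mathcal D$. Taking $f=1_G$ shows that, for $G\in\mathcal D$, the number $\tau(G)$ does not depend on $\tau\in\mathcal K'$ and that $\tau(GL)=\tau(G)\tau(L)$. Put $\dim G=\tau(G)$. $\square$

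The objects of $\mathcal D$ having all iterated left and right duals form a monoidal subcategory. It is closed under kernels and cokernels, since biexactness gives $(\operatorname{Coker}f)^*=\operatorname{Ker}f^*$ and $(\operatorname{Ker}f)^*=\operatorname{Coker}f^*$. When it contains all objects $FX$, we replace $\mathcal D$ by the category of their subquotients inside this subcategory. Then $\mathcal D$ is a measured tensor category.

**Lemma 2.2.** *Each braided measured tensor category $\mathcal C$ has a dimension preserving braided tensor functor to a braided measured tensor category with an algebraically closed ground field.*

*Proof.* Let $k$ be the ground field of $\mathcal C$. Take for $\mathcal M$ the direct limit, over finite extensions $k'\subset\bar k$, of the categories of $k'$-modules in $\mathcal C$. Take $M_0=\mathbf 1$, and put $\rho(M)=\dim M/[k':k]$ for a $k'$-module $M$. Proposition 2.1 gives a functor $\mathcal C\to Z(\mathcal D)$, and the ground field of $Z(\mathcal D)$ contains $\bar k$. Repeat this countably many times and pass to the direct limit. $\square$

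The next result provides a point in the projective spectrum of a commutative algebra.

**Proposition 2.3.** *Let $\mathcal B$ be a $\mathbb Z^s$-graded braided measured tensor category, and let $E$ be a standard commutative algebra with $0\ne E_{\mathbf n}\in\mathcal B_{\mathbf n}$ for all $\mathbf n\in\mathbb N^s$. There exist a measured tensor category $\mathcal D$, a central tensor functor $F:\mathcal B\to\mathcal D$, and epimorphisms $FE_{\mathbf n}\to\mathbf 1$ compatible with multiplication, such that each object of $\mathcal D$ is a subquotient of some $FX$ and*
$$\dim FX\le\dim X\quad\text{for }X\in\mathcal B_0.$$
*If $s=1$ and all modules $X\otimes E$ are Noetherian, equality can be achieved here.*

*Proof.* Factor out an ideal which is maximal among those containing no $E_{\mathbf n}$. We may thus assume that each nonzero ideal contains some $E_{\mathbf n}$. Let $\mathcal M$ be the category of $E$-modules modulo the modules annihilated by some $E_{\mathbf n}$. In it $E$ is a simple object.

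The left actions $\lambda_M:E_{\mathbf n}\otimes M\to M$ define morphisms of module functors $E_{\mathbf n}\to\mathbf 1$, compatible with multiplication. They are epimorphisms in $\mathcal M$, and their mates $M\to E_{\mathbf n}^*\otimes M$ are monomorphisms. Consequently:

$(*)$ for each $X\in\mathcal B$ there is $X'\in\mathcal B_0$ such that $X\otimes M$ is a subquotient of $X'\otimes M$ for all $M$.

Let $\mathcal Q$ be the set of additive functions $\rho\ge0$ on the subquotients of the objects $X\otimes E$ of $\mathcal M$ such that $\rho(E)=1$ and $\rho(X\otimes M)\le\dim X\cdot\rho(M)$ for $X\in\mathcal B_0$. It is convex, and it is compact by $(*)$.

We show that $\mathcal Q\ne\varnothing$. Let $\rho_0(M)$ be the largest number of factors isomorphic to $E$ in a finite filtration of $M$. This function is additive. A module isomorphic to $E$ in $\mathcal M$ has $E_{\mathbf n}$ as a subquotient in each large degree $\mathbf n$. Comparing dimensions in one large degree gives $\rho_0(X\otimes E)\le\dim X$ for $X\in\mathcal B_0$. So, for nonzero $X_1,\dots,X_l\in\mathcal B_0$ and $0<\theta<1$, the series
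$$\rho(M)=\sum_{a_1,\dots,a_l\ge0}\rho_0(X_1^{a_1}\otimes\dots\otimes X_l^{a_l}\otimes M)\prod_i\Bigl(\frac\theta{\dim X_i}\Bigr)^{a_i}$$
converges. It satisfies $\rho(E)\geq1$ and $\rho(X_i\otimes M)\le\theta^{-1}\dim X_i\cdot\rho(M)$. Divide by $\rho(E)$ and take a limit along an ultrafilter, letting $\theta\to1$ and letting the finite set of objects exhaust $\mathcal B_0$. The limit lies in $\mathcal Q$.

For $X\ne0$ we have $\rho(X\otimes E)>0$ on $\mathcal Q$, by $(*)$ and the inclusion $E\subset X^*\otimes X\otimes E$. Hence the formulas $\rho\mapsto\rho(X\otimes-)/\rho(X\otimes E)$ define commuting continuous self-maps of $\mathcal Q$. Choose a minimal nonempty closed convex subset stable under them. By the Schauder–Tychonoff theorem it contains, for a given $X$, an eigenvector of $\rho\mapsto\rho(X\otimes-)$. The eigenvectors with the same eigenvalue form a closed convex stable subset, so they exhaust it.

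We obtain $\rho\in\mathcal Q$ with $\rho(X\otimes M)=d(X)\rho(M)$ for all $X$ and $M$. The function $d$ makes $\mathcal B$ a measured category, and $d\le\dim$ on $\mathcal B_0$. Apply Proposition 2.1 to $(\mathcal B,d)$.

In the Noetherian case, finitely generated modules which vanish in $\mathcal M$ are zero in large degrees. The limit of $\dim M_n/\dim E_n$ along a nonprincipal ultrafilter is then an element of $\mathcal Q$ with $\rho(X\otimes M)=\dim X\cdot\rho(M)$ for all $X\in\mathcal B_0$. We run the preceding argument inside the set of such elements. $\square$

## 3. Duals for comodules over a coquasitriangular bialgebra

**Lemma 3.1.** *Let $\mathcal E$ be an abelian monoidal category whose tensor product is biadditive and exact in the first variable. Let $Y$ be an object with a half-braiding and $I$ another object, the functors $Y\otimes-$ and $I\otimes-$ being exact. Suppose that*
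$$\sum_{j=1}^{n+1}(v_j\otimes1_Y)(1_I\otimes\gamma_j)=0,$$
*where the morphisms $v_j:I\otimes Y^n\to\mathbf 1$ are not all zero and the nonzero ones are epimorphisms. Then some object $Y^*$ is both a left and a right dual of $Y$.*

*Proof.* Put $P=I\otimes Y^n$, and let $v=v_j$ be the last nonzero morphism. Multiplying the relation by $\gamma_j^{-1}$ and using (1.3), we get
$$v\otimes1_Y=(p\otimes1_Y)(1_U\otimes c_{Y,Y})(a\otimes1_Y),$$
where $U$ is a sum of copies of $I\otimes Y^{n-1}$, $a:P\to U\otimes Y$, and $p:U\otimes Y\to\mathbf 1$. With $\eta=c_{Y,U}^{-1}a$, naturality of the half-braiding turns this into
$$(1_Y\otimes p)(\eta\otimes1_Y)=v\otimes1_Y.\tag{3.1}$$

Let $Y^*$ be the cokernel of
$$(p\otimes1_U)(1_U\otimes\eta)-1_U\otimes v:\ U\otimes P\to U.$$
By (3.1), $p$ descends to a morphism $\mathrm{ev}:Y^*\otimes Y\to\mathbf 1$. Let $\eta':P\to Y\otimes Y^*$ be induced by $\eta$. The morphism $(1\otimes p\otimes1)(\eta\otimes\eta')$ equals $v\otimes\eta'$ by (3.1), and it equals $\eta'\otimes v$ by the definition of $Y^*$. Restricting to $P\otimes\operatorname{Ker}v$, we see that $\eta'$ vanishes on $\operatorname{Ker}v$. So $\eta'=\mathrm{coev}\circ v$ for some $\mathrm{coev}:\mathbf 1\to Y\otimes Y^*$. The two duality identities hold after composition with the epimorphisms $P\otimes Y\to Y$ and $U\otimes P\to Y^*$, hence they hold.

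For the first nonzero morphism $v'$ among the $v_j$ we get in the same way
$$v'\otimes1_Y=(p'\otimes1)(1\otimes c_{Y,Y}^{-1})(a'\otimes1),$$
with an object $U'$ in place of $U$. Composing with $c_{Y,P}$ gives $1_Y\otimes v'=(p'c_{Y,U'}\otimes1_Y)(1_Y\otimes a')$. This is the mirror image of (3.1), and it produces a dual on the other side. The two duals represent the functors $\operatorname{Hom}(-\otimes Y,\mathbf 1)$ and $\operatorname{Hom}(Y\otimes-,\mathbf 1)$, which the half-braiding identifies. $\square$

**Proposition 3.2.** *Let $Y\ne0$ be a finite dimensional comodule over a coquasitriangular bialgebra, and let $\mathcal C$ be the category of subquotients of finite sums of tensor powers of $Y$. There is a dimension preserving braided tensor functor from $\mathcal C$ to a braided measured tensor category.*

*Proof.* Apply Lemma 1.1 with the trivial valuation, and let $S$ be a simple quotient of $\sum\operatorname{Im}u_j$. This gives morphisms $u_j:Y^n\to S$, not all zero, with $\sum(u_j\otimes1)\gamma_j=0$.

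Consider the sequences $(M_l)_{l\ge0}$ in which $M_l$ is an object of $\operatorname{Ind}\mathcal C$ with an action of $B_l$. They form a braided category under Day convolution, that is, induction from $B_l\times B_{l'}$ to $B_{l+l'}$. This product is biexact, and $\mathcal C$ is embedded in degree 0. Since $l\mapsto S^l$ is a braided monoidal functor on the braid groupoid, the sequence $E=(S^l)$ is a commutative algebra. It is generated by $E_1=I\otimes S$, where $I$ is $\mathbf 1$ placed in degree 1. Let $\mathcal M$ be the category of $E$-modules modulo those annihilated by some $E_l$.

A submodule $N\subset X\otimes E$, with $X\in\mathcal C$, satisfies $N_l\otimes S\subset N_{l+1}$. So $\dim N_l/(\dim S)^l$ is nondecreasing and bounded. Hence
$$\rho(M)=\lim_{l\to\infty}\dim M_l/(\dim S)^l$$
exists for each subquotient $M=N/N'$ of $X\otimes E$. If $E_k$ annihilates $M$, then $N_l\otimes S^k\subset N'_{l+k}$, and so $\rho(M)=0$. Thus $\rho$ descends to $\mathcal M$. Proposition 2.1, with $M_0=E$, gives $F:\mathcal C\to\mathcal D$.

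In the category $\mathcal E$ of module endofunctors of $\mathcal M$, the left action of $E_1$ is an epimorphism $\lambda:I\otimes S\to\mathbf 1$. Lemma 3.1 applies to the morphisms $v_j=\lambda(1\otimes u_j)$. So $Y$ has a two-sided dual $Y^*$ in $\mathcal E$, which is necessarily an exact functor.

We check that $Y^*$ is bounded. Let $u$ be the first nonzero $u_j$. By (1.3),
$$u\otimes1_Y=(p\otimes1)(1_U\otimes c_{Y,Y}^{-1})(a\otimes1)$$
with $U\in\mathcal C$, $a:Y^n\to U\otimes Y$ and $p:U\otimes Y\to S$. Equivalently,
$$c_{S,Y}(u\otimes1_Y)=(1_Y\otimes p)(c_{U,Y}a\otimes1_Y).$$
Take the mates $Y^*\otimes Y^n\to S\otimes Y^*$ of the two sides. The mate of the left side is the epimorphism $c_{S,Y^*}^{-1}(1\otimes u)$. The mate of the right side factors through $U$. Hence $S\otimes Y^*$ is a quotient of $U$, and $Y^*\in\mathcal D$.

It follows that $FZ$ has all iterated duals whenever $Z$ is a sum of tensor powers of $Y$. Let $0\ne N\subset Z$, and apply Lemma 1.1 with the trivial valuation to $N$. The resulting maps $u_j:N^n\to N^n\subset Z^n$ have mates $v_j:(FZ^n)^*\otimes FN^n\to\mathbf 1$. Since $\mathbf 1$ is simple in $\mathcal D$, Lemma 3.1 shows that $FN$ has a two-sided dual.

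Each object of $\mathcal C$ is the cokernel of a map between two such subobjects $N$. So all objects $FX$ have iterated duals. Shrink $\mathcal D$ to a tensor category as in section 2 and take the functor $\mathcal C\to Z(\mathcal D)$. $\square$

## 4. Commutative algebras in finite tensor categories

In the next two statements $\mathcal C$ is a finite braided tensor category over an algebraically closed field, $P$ is a projective generator of $\mathcal C$, and $A$ is a standard $\mathbb N^s$-graded commutative algebra. We call $A$ a *domain* if products of nonzero graded ideals are nonzero.

We will use three facts about algebras with a polynomial identity. The simple modules over a finitely generated PI algebra are finite dimensional [18, 13.10]. The Jacobson radical of such an algebra is nilpotent [3]. Each nonzero ideal of a semiprime PI ring contains a nonzero central element [18, 13.6.4].

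**Lemma 4.1.** *If $A$ is a domain, each nonzero graded ideal of $A$ contains a homogeneous subobject isomorphic to $\mathbf 1$.*

*Proof.* The functor $\operatorname{Hom}(P,-)$ identifies ungraded $A$-modules with right modules over
$$\Gamma=\operatorname{End}_A(P\otimes A)=\operatorname{Hom}(P,P\otimes A).$$
An ideal $J$ of $A$ gives an ideal $\Gamma_J=\operatorname{Hom}(P,P\otimes J)$. Projectivity of $P$ implies that $\operatorname{Hom}(P,MJ)=\operatorname{Hom}(P,M)\Gamma_J$. It also implies that $\Gamma$ is generated by its finite dimensional components of degrees $0,\mathbf e_1,\dots,\mathbf e_s$.

The algebra $\Gamma$ is the convolution algebra $\operatorname{Hom}(C,A)$ of the coalgebra $C=P^*\otimes P$. Since $A$ is commutative, for each permutation $w$ we have
$$f_{w(1)}*\dots*f_{w(n)}=\mathrm{mult}\circ(f_1\otimes\dots\otimes f_n)\circ\beta_w\Delta$$
with a braid $\beta_w$ independent of the $f_i$. For large $n$ the $n!$ elements $\beta_w\Delta\in\operatorname{Hom}(C,C^n)$ are linearly dependent. So $\Gamma$ is a PI algebra.

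Let $M$ be a simple module and $\bar A=A/\operatorname{Ann}M$. By (1.2), $\bar A$ has finite length. Products of its nonzero ideals are nonzero. We claim that $\bar A$ is simple. This follows from [6], but there is a short direct argument.

Let $J$ be a minimal nonzero ideal of $\bar A$. For an $\bar A$-module $N$ of finite length, let $\vartheta(N)$ be the total dimension of its composition factors annihilated by $J$. Then $\vartheta(X\otimes N)\ge\dim X\cdot\vartheta(N)$. The Perron–Frobenius theorem gives a positive combination $\omega$ of all simple objects of $\mathcal C$ with $[X]\omega=\dim X\cdot\omega$ for all $X$. The inequality is an equality on $\omega[J]$, and therefore on $J$. So $\vartheta(X\otimes J)=0$ for all $X$. By (1.2), $\bar A$ embeds in $J^*\otimes J$. Hence $\bar A/J=0$, as claimed.

The intersection $J_0$ of the annihilators of all simple modules is stable under the automorphisms which rescale the components of $A$, so it is graded. The ideal $\Gamma_{J_0}$ lies in the Jacobson radical of $\Gamma$. Thus $J_0$ is nilpotent, and $J_0=0$. By the claim, the $\Gamma$-module $\operatorname{Hom}(P,A)$ has zero radical. So the image $\bar\Gamma$ of $\Gamma$ in its endomorphism ring is semiprime.

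For a nonzero graded ideal $J$, the image of $\Gamma_J$ in $\bar\Gamma$ is nonzero and hence contains a nonzero central element. This element defines a nonzero module homomorphism $A\to J$, that is, a nonzero morphism $\mathbf 1\to J$. Take a nonzero homogeneous component of it. $\square$

**Proposition 4.2.** *Each finitely generated graded $A$-module $M$ satisfies the ascending chain condition on graded submodules, and $H_M=\sum(\dim M_{\mathbf n})t^{\mathbf n}$ lies in the ring*
$$\Lambda=\mathbb R[t_i^{\pm1},(1-t_i)^{-1}\mid 1\le i\le s].$$

*Proof.* Call $A$ good if the conclusion holds. Put $V=\bigoplus A_{\mathbf e_i}$. If $\bar A=\mathbb T(V)/\tilde J$ is good, then the kernel $\tilde J/V\tilde J$ of $V\otimes\bar A\to\bar A$ is finitely generated, so $\tilde J$ is a finitely generated ideal. Hence a graded ideal $J\subset A$ is finitely generated whenever $A/J$ is good. By Zorn's lemma it suffices to treat the case where all proper graded quotients of $A$ are good. Then all graded ideals are finitely generated.

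If $JJ'=0$ for nonzero graded ideals $J,J'$, then $MJ$ and $M/MJ$ are finitely generated modules over good algebras, and we are done. So let $A$ be a domain, $A\ne\mathbf 1$.

Lemma 4.1 gives a nonzero morphism $z:\mathbf 1\to A_{\mathbf d}$ with $\mathbf d\ne0$. It acts on $M$ as an endomorphism preserving all submodules. The filtration by the submodules $Mz^l$ is finite in each degree. Its associated graded module is a quotient of $(M/Mz)[x]$, which is Noetherian by the usual proof of Hilbert's basis theorem. So $M$ is Noetherian. Moreover,
$$(1-t^{\mathbf d})H_M=H_{M/Mz}-t^{\mathbf d}H_{\operatorname{Ker}z}\in\Lambda.$$

It remains to remove the factor $1-t^{\mathbf d}$. We may assume that all $A_{\mathbf e_i}$ are nonzero, since $M$ decomposes according to the degrees in the other variables. Call a module *torsion* if a nonzero graded ideal annihilates it. Let $\mathcal G$ be the category of finitely generated graded modules modulo torsion. Put
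$$\rho(M)=\lim_{t\to1^-}H_M(t,\dots,t)/H_A(t,\dots,t).$$
This limit exists by rationality, and it is finite because $M$ is finitely generated. It is additive and invariant under shifts of degree, and $\rho(X\otimes M)=\dim X\cdot\rho(M)$.

Each nonzero graded ideal contains a copy $z'$ of $\mathbf 1$, of some degree $\mathbf d'$, and $H_{A/z'A}=(1-t^{\mathbf d'})H_A$. So $\rho$ vanishes on torsion modules. If $M$ is not torsion, some homogeneous image of $P$ generates a submodule with zero annihilator. By (1.2) a shift of $A$ embeds in $P^*\otimes M$, whence $\rho(M)\ge1/\dim P^*$. Thus the objects of $\mathcal G$ have finite length.

In $\mathcal G$ the shifts of $M$ by $\pm\mathbf e_i$ are a quotient of $A_{\mathbf e_i}\otimes M$ and a subobject of $A_{\mathbf e_i}^*\otimes M$. It follows that, for any nonzero $M\in\mathcal G$, each object of $\mathcal G$ is a subquotient of some $X\otimes M$, with $X$ placed in degree 0. In particular $\mathcal G$ has finitely many simple objects.

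Let $\ell$ be a real linear functional on $\mathbb R(t_1,\dots,t_s)/\Lambda$. Then $\phi(M)=\ell(H_M)$ is additive on $\mathcal G$, and $\phi(X\otimes M)=\dim X\cdot\phi(M)$. Choose $b\in\mathbb R$ such that $\phi-b\rho$ is nonnegative on all simple objects and vanishes on one of them, say $N$. It then vanishes on all subquotients of the objects $X\otimes N$, so $\phi=b\rho$. Hence $\phi$ is invariant under shifts. As $\ell$ was arbitrary, $(1-t_1)H_M\in\Lambda$, and so $H_M\in\Lambda$. $\square$

The reduction in section 5 does not preserve commutativity, so we need a wider class of algebras.

**Notation.** A *system* $(\mathcal C;Y_1,\dots,Y_m)$ is a $\mathbb Z^m$-graded braided measured tensor category $\mathcal C$ over an algebraically closed field, together with nonzero objects $Y_i\in\mathcal C_{\mathbf e_i}$ which generate it under sums, tensor products, duals and subquotients. Any list of nonzero objects in a braided measured tensor category yields a system. To obtain it, apply Lemma 2.2, pass to $\mathbb Z^m$-graded objects, and place $Y_i$ in degree $\mathbf e_i$.

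Put $V=\bigoplus Y_i$. Let $\mathbb S(Y_1,\dots,Y_m)$ be the quotient of $\mathbb T(V)$ by the ideal generated by the images of
$$1-c_{Y_j,Y_i}:\ Y_j\otimes Y_i\to V\otimes V\qquad(i\le j).$$
It is the braided tensor product of the commutative algebras $\mathbb S(Y_1),\dots,\mathbb S(Y_m)$. Its ideals are automatically graded. We consider two properties of a system:

- **(N)** $\mathbb S(Y_1,\dots,Y_m)$ satisfies the ascending chain condition on ideals.
- **(H)** There are finitely many positive numbers $\alpha_l$ with $\sum\alpha_l\le\dim V$ such that the Hilbert series, for the total degree, of every factor algebra of $\mathbb S(Y_1,\dots,Y_m)$ is rational with poles among the $\alpha_l^{-1}$.

These properties cover modules as well. Let $A$ be a standard $\mathbb N$-graded commutative algebra and $M$ a graded module generated by one component $X$. Give $M$ the left action defined by $c_{A,M}$. Then
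$$\text{the square zero extension }A\oplus M\text{ is a factor algebra of }\mathbb S(X,A_1),\tag{4.1}$$
and the graded submodules of $M$ are ideals in it.

**Proposition 4.3.** *A system whose degree zero component $\mathcal C_0$ is finite has properties* (N) *and* (H).

*Proof.* Put $\mathcal C^{(i)}=\bigoplus_n\mathcal C_{n\mathbf e_i}$ and $\mathcal B=\mathcal C^{(1)}\boxtimes\dots\boxtimes\mathcal C^{(m)}$. The algebra $A=\mathbb S(Y_1)\boxtimes\dots\boxtimes\mathbb S(Y_m)$ is commutative in $\mathcal B$. The tensor product defines a tensor functor $\Theta:\mathcal B\to\mathcal C$ with $\Theta A=\mathbb S(Y_1,\dots,Y_m)$.

Let $\Psi$ be the right adjoint of $\Theta$ on the ind-completions. It preserves degrees, and $\Psi(M\otimes\Theta X)\cong\Psi(M)\otimes X$. The object $\Psi(\mathbf 1)$ has finite length because $\mathcal B_0$ is finite. For $M\in\mathcal C_{\mathbf n}$ and a fixed nonzero $X\in\mathcal B_{-\mathbf n}$ we have natural isomorphisms
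$$\Psi(M)\otimes X\cong\Psi(\mathbf 1)\otimes\bigl((M\otimes\Theta X)\boxtimes\mathbf 1\boxtimes\dots\boxtimes\mathbf 1\bigr).$$
So $\Psi$ is exact and multiplies all dimensions by the same positive constant. It takes ideals of $\Theta A$ to submodules of $\Psi(\mathbf 1)\otimes A$. It therefore suffices to prove the assertions corresponding to (N) and (H) for finitely generated $A$-modules.

Let $\Omega$ be the set of those $i$ for which all components of $\mathbb S(Y_i)$ are nonzero. The algebra $A$ is a finitely generated module over its subalgebra $A'=\boxtimes_{i\in\Omega}\mathbb S(Y_i)$. A finitely generated $A'$-module is a finite sum of modules, each with degrees in one coset of $\mathbb Z^\Omega$. After tensoring with a nonzero homogeneous object, such a module lies in $\mathcal B'=\bigoplus_{\mathbf n\in\mathbb Z^\Omega}\mathcal B_{\mathbf n}$.

Apply Proposition 2.3 to $A'$ in $\mathcal B'$. For $i\in\Omega$ the object $\mathbf 1$ is a quotient of $FY_i$ and a subobject of $FY_i^*$. So each object of $\mathcal D$ is a subquotient of $FX$ with $X\in\mathcal B_0$. Thus $\mathcal D$ and $Z(\mathcal D)$ are finite. Using Lemma 2.2 and passing to the subcategory generated by the image, we get a braided tensor functor, again denoted by $F$, from $\mathcal B'$ to a finite braided tensor category over an algebraically closed field.

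This functor preserves dimensions on the finite category $\mathcal B_0$. Hence $\dim X=\alpha^{\mathbf n}\dim FX$ for $X\in\mathcal B'_{\mathbf n}$, where
$$\alpha_i=\dim Y_i/\dim FY_i\le\dim Y_i.$$
Now apply Proposition 4.2 to $FA'$ and substitute $t_i=\alpha_it$. $\square$

## 5. Valuations and the splitting of generators

**Lemma 5.1.** *Let $(\mathcal C;Y_1,\dots,Y_m)$ be a system for which $\mathcal C_0$ is not finite. There is a valuation $\nu$ on $\mathcal C$ such that $\nu(Y_i)+\nu(Y_i^*)>0$ for some $i$.*

*Proof.* Put $G=\mathbf 1\oplus\bigoplus_i(Y_i\otimes Y_i^*)$. For $X\in\mathcal C_0$ let $|X|$ be the least $n$ such that $X$ is a subquotient of a multiple of $G^n$. Since $\mathcal C_0$ is not finite, $|G^n|=n$.

Let $\mathcal N$ be the set of real functions $\nu$ on the nonzero objects of $\mathcal C_0$ which satisfy (V1), (V2), the inequality $\le$ in (V3), and $\nu(G^n)=n$ for all $n\ge0$. It contains $|\cdot|$. Its elements satisfy $\nu(X)\ge-\nu(X^*)\ge-|X^*|$, so by Zorn's lemma it has a minimal element $\nu$.

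The function $X\mapsto\lim\nu(X^n)/n$ lies in $\mathcal N$; property (V2) for it follows by expanding $(X\oplus X')^n$. It is at most $\nu$, so $\nu(X^n)=n\nu(X)$. For $Z\neq0$ consider the nonincreasing limit
$$\nu_Z(X)=\lim_n\bigl(\nu(X\otimes Z^n)-n\nu(Z)\bigr).$$
It lies between $-\nu(X^*)$ and $\nu(X)$, and it satisfies (V1), (V2) and the inequality in (V3). Since $\nu_G(G^n)=n$, minimality gives $\nu_G=\nu$. Hence $\nu(X\otimes G)=\nu(X)+1$ for all $X$. This implies $\nu_Z\in\mathcal N$ for every $Z$. So $\nu_Z=\nu$, which gives (V3). As $\nu(G)=1$, we have $\nu(Y_i\otimes Y_i^*)=1$ for some $i$.

To extend $\nu$ to $\mathcal C$, write $Y^{\mathbf a}=\bigotimes Y_i^{a_i}$. For $X\in\mathcal C_{\mathbf a-\mathbf b}$ with $\mathbf a,\mathbf b\in\mathbb N^m$, put
$$\nu(X)=\nu\bigl(X\otimes(Y^{\mathbf a})^*\otimes Y^{\mathbf b}\bigr)-\nu\bigl((Y^{\mathbf a})^*\otimes Y^{\mathbf a}\bigr).$$
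By (V3) this does not depend on the choice of $\mathbf a,\mathbf b$. For other objects take the maximum over the homogeneous components. $\square$

**Notation.** Let $F:\mathcal C\to\mathcal D$ be a central functor of tensor categories, and let $K\subset FY$. Put $K^\perp=(FY/K)^*\subset FY^*$. For $M\in\mathcal D$ denote by
$$\xi_M:K^\perp\otimes M\otimes K\to M$$
the restriction of $(\mathrm{ev}\otimes1_M)(1\otimes c_{Y,M}^{-1})$. It is natural in $M$. Put $M^{(0)}=M$ and $M^{(l+1)}=\xi_M(K^\perp\otimes M^{(l)}\otimes K)$.

The model for the next lemma is quantum $SL_2$. There $\nu$ is the highest weight, $F$ is restriction to a Borel subgroup, and $K$ is the stable line in the natural representation.

**Lemma 5.2.** *Let $\nu$ be a valuation on a braided measured tensor category $\mathcal C$ over an algebraically closed field, and let $\nu(Y)+\nu(Y^*)>0$. There exist a measured tensor category $\mathcal D$, a central tensor functor $F:\mathcal C\to\mathcal D$, and a subobject $0\ne K\subsetneq FY$ such that, for every $X\in\mathcal C$,*
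$$\dim FX\le\dim X,\qquad(FX)^{(l)}=0\ \text{ for large }l.$$
*If* (N) *holds for all systems, $F$ can be chosen to preserve dimensions.*

*Proof.* Take $u_j$ and $r$ from Lemma 1.1, and put $S=Y^*\otimes\sum\operatorname{Im}u_j$. Tensoring with $Y^*$, we regard them as morphisms
$$u_j:Y^*\otimes Y^n\to S,\qquad r:Y^*\otimes Y^{n+1}\to S\otimes Y.$$
The images of the $u_j$ add up to $S$, and for some $\varepsilon>0$
$$\nu(S)=\nu(Y^*)+n\nu(Y),\qquad\nu(\operatorname{Im}r)\le\nu(S)+\nu(Y)-\varepsilon.$$

*Construction of $F$.* Write $X^\circ$ for $X$ regarded as an object of the category $\mathcal C^{\rm op}$ with reversed arrows, whose braiding is given by the inverses $c_{X,X'}^{-1}$. The coend $\mathcal O=\int^XX\boxtimes X^\circ$ is an algebra in $\operatorname{Ind}(\mathcal C\boxtimes\mathcal C^{\rm op})$. It is commutative by dinaturality. If $\mathcal C$ is realized as the category of finite dimensional comodules over a coalgebra, then $\mathcal O$ is that coalgebra, regarded as a bicomodule. The image $\operatorname{cf}(X)$ of $X\boxtimes X^\circ$ is the coefficient coalgebra of $X$. So $\operatorname{cf}(X)\subset\operatorname{cf}(X')$ if and only if $X$ is a subquotient of a multiple of $X'$.

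Let $Z_l$ be the largest subobject of $S^l$ with $\nu(Z_l)<l\nu(S)$. Then
$$E=\bigoplus_{l\ge0}\operatorname{cf}(S^l)/\operatorname{cf}(Z_l)$$
is a standard commutative algebra, and all its components are nonzero by (V1) and (V2). Apply Proposition 2.3 to $E$ in the category $\mathcal B$ of $\mathbb Z$-graded objects of $\mathcal C\boxtimes\mathcal C^{\rm op}$. Let $F$ be the restriction of the resulting functor to $\mathcal C\boxtimes\mathbf 1\subset\mathcal B_0$. Then $\dim FX\le\dim X$. If (N) holds for all systems, the modules $X\otimes E$ are Noetherian by (4.1), and we may assume equality.

Let $T\in\mathcal D$ be the image of $\mathbf 1\boxtimes S^\circ$, placed in degree 1. It commutes canonically with the objects $FX$. We have epimorphisms $\pi_l:T^l\otimes FS^l\to\mathbf 1$ such that $\pi_l$ vanishes on $T^l\otimes FZ_l$, and $\pi_{l+l'}=\pi_l\otimes\pi_{l'}$ under this commutation.

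*A filtration on $F$.* For a morphism $f:Z\to S^l\otimes X$ in $\mathcal C$ put
$$\hat f=(\pi_l\otimes1)(1\otimes Ff):\ T^l\otimes FZ\to FX.$$
For $\mu\in\mathbb R$ let $F_\mu X\subset FX$ be the sum of the images of all $\hat f$ with $\nu(Z)\le l\nu(S)+\mu$. These subobjects have the following properties.

(a) They are preserved by the morphisms of $\mathcal C$, and $F_{\nu(X)}X=FX$. This is clear.

(b) $F_\mu X\otimes F_{\mu'}X'\subset F_{\mu+\mu'}(X\otimes X')$. Indeed, naturality of the half-braiding of $FX$ with respect to $\pi_{l'}$ identifies $\hat f\otimes\hat f'$ with $\hat g$, where $g=(1\otimes c_{X,S^{l'}}\otimes1)(f\otimes f')$.

(c) $F_\mu X=0$ for $\mu<-\nu(X^*)$. Indeed, the mate $Z\otimes X^*\to S^l$ of $f$ then has its image in $Z_l$, so $f$ factors through $Z_l\otimes X$.

(d) $F_\mu Y\ne FY$ for $\mu<\nu(Y)$, and $F_\mu Y^*\ne FY^*$ for $\mu<\nu(Y^*)$. Otherwise (a) and (b), applied to the $u_j$, would give $F_{\mu'}S=FS$ for some $\mu'<\nu(S)$. But each $f$ occurring in the definition of $F_{\mu'}S$ has its image in $Z_{l+1}$. So $\pi_1$ would vanish.

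*The subobject $K$.* Put $K=\operatorname{Im}\hat r$. We claim that
$$K\subset F_{\nu(Y)-\varepsilon}Y,\qquad K^\perp\subset F_{-\nu(Y)}Y^*.\tag{5.1}$$
The first inclusion follows from the bound on $\nu(\operatorname{Im}r)$.

For the second, let $K'\subset FY$ be the annihilator of $F_{-\nu(Y)}Y^*$. Put $Z=Y^*\otimes Y^{n-1}$, so that $\nu(Z)=\nu(S)-\nu(Y)$. Any morphism $g:Z\otimes Y\to S$ has a mate $g':Z\to S\otimes Y^*$, and the image of $\hat g'$ lies in $F_{-\nu(Y)}Y^*$. Hence $\hat g$ vanishes on $T\otimes FZ\otimes K'$.

Let $p:FY\to FY/K$ be the projection. Then $\sum(\hat u_j\otimes p)\gamma_j=0$, where the braids act on the last $n+1$ factors. The morphisms $\hat u_j$ are not all zero. Let $\hat u_j$ be the last nonzero one. By (1.3),
$$\hat u_j\otimes p=-\sum_{i<j}(\widehat{u_ia_i}\otimes p)\,\sigma_na_i'\qquad\text{with }a_i,a_i'\in B_n.$$
By naturality of the half-braiding, $\sigma_na_i'$ maps $T\otimes F(Z\otimes Y)\otimes K'$ into $T\otimes FZ\otimes K'\otimes FY$. So the right side vanishes on the former subobject. Thus $\hat u_j\otimes p|_{K'}=0$, which means that $K'\subset K$. This proves (5.1).

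Since $-\nu(Y)<\nu(Y^*)$, property (d) and (5.1) show that $K\ne FY$ and $K\ne0$. Finally, $\xi_{FX}$ is the restriction of the image under $F$ of a morphism $Y^*\otimes X\otimes Y\to X$. By (a), (b) and (5.1) it maps $K^\perp\otimes F_\mu X\otimes K$ into $F_{\mu-\varepsilon}X$. Hence $(FX)^{(l)}\subset F_{\nu(X)-l\varepsilon}X$, which is zero for large $l$ by (c). $\square$

**Proposition 5.3.** *Let $(\mathcal C;Y_1,\dots,Y_m)$ be a system for which $\mathcal C_0$ is not finite. There is a system $(\mathcal C';Y'_1,\dots,Y'_{m'})$, with $V'=\bigoplus Y'_a$, such that*
$$m'>m,\qquad\dim V'\le\dim V,\qquad\dim V'^*\le\dim V^*,$$
*and* (N) *for the new system implies* (N) *for the old one. If* (N) *holds for all systems, the new system can be chosen so that the same implication holds for* (H).

*Proof.* Apply Lemma 5.2 to the object $Y=Y_i$ found in Lemma 5.1. Let $\mathcal L\subset\mathcal D$ be the full subcategory of the objects $M$ with $\xi_M=0$. By comparison of dimensions this condition is equivalent to
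$$c_{Y,M}(K\otimes M)=M\otimes K.$$
So $\mathcal L$ is closed under subquotients, sums and tensor products. It is closed under duals because the half-braiding with a dual of $M$ is obtained from $c_{Y,M}^{\pm1}$ by taking mates.

Let $\mathcal Z$ be the tensor category of objects of $\mathcal D$ equipped with a half-braiding against the objects of $\mathcal L$. It contains the braided category $Z(\mathcal L)$ as a full subcategory closed under subquotients. The functor $F$ lifts to $\mathcal Z$, and $K$ and $K^\perp$ are subobjects in $\mathcal Z$. Hence so are all $(FX)^{(l)}$. The factors $(FX)^{(l)}/(FX)^{(l+1)}$ lie in $Z(\mathcal L)$.

Thus each $FY_i$ has a finite, strictly increasing filtration in $\mathcal Z$ with factors in $Z(\mathcal L)$. By taking intersections and sums with $K$, we make the filtration of $FY$ pass through $K$. List the nonzero terms of these filtrations as $V_1,\dots,V_{m'}$: first those of $FY_1$ in increasing order, then those of $FY_2$, and so on. Then $m'>m$. Let $V_a^-$ be the term preceding $V_a$ in its filtration, and put $Y'_a=V_a/V_a^-$. These objects of $Z(\mathcal L)$ yield the new system. We have $\dim V'=\dim FV$ and $\dim V'^*=\dim FV^*$.

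Order $\mathbb N^{m'}$ lexicographically, so that $\mathbf e_1>\mathbf e_2>\cdots$. For $\mathbf d$ of total degree $n$, let $\Phi_{\mathbf d}\subset FV^n$ be the sum of all $V_{a_1}\otimes\dots\otimes V_{a_n}$ with $\mathbf e_{a_1}+\dots+\mathbf e_{a_n}\ge\mathbf d$. This is a multiplicative filtration of $\mathbb T(FV)$, finite in each degree. Its associated graded algebra is $\mathbb T(V')$.

Let $a\le b$, with $V_a\subset FY_i$ and $V_b\subset FY_j$, so that $i\le j$. The half-braiding of $FY_j$ is natural for the inclusions $V_a^-\subset V_a\subset FY_i$. Also $Y'_a\in\mathcal L$, and $V_b$ is a subobject in $\mathcal Z$. It follows that
$$Fc_{Y_j,Y_i}(V_b\otimes V_a)\subset V_a\otimes V_b+V_a^-\otimes FY_j,$$
and that the induced map $Y'_b\otimes Y'_a\to Y'_a\otimes Y'_b$ is the braiding of $Z(\mathcal L)$. The summand $V_a^-\otimes FY_j$ lies in some $\Phi_{\mathbf d}$ with $\mathbf d>\mathbf e_a+\mathbf e_b$.

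Therefore, if an ideal $J\subset\mathbb T(V)$ contains the defining relations of $\mathbb S(Y_1,\dots,Y_m)$, then $\operatorname{gr}FJ$ contains those of $\mathbb S(Y'_1,\dots,Y'_{m'})$. The map $J\mapsto\operatorname{gr}FJ$ preserves strict inclusions. If $F$ preserves dimensions, it also preserves the Hilbert series. $\square$

**Corollary 5.4.** *Every system has properties* (N) *and* (H).

*Proof.* By (1.1), every system satisfies $m^2\le\dim V\cdot\dim V^*$. So repeated application of Proposition 5.3 leads after finitely many steps to a system with finite $\mathcal C_0$. Proposition 4.3 now gives (N) for all systems. Knowing this, we repeat the argument using the last assertion of Proposition 5.3, and obtain (H). $\square$

## 6. The Hilbert series of the $R$-symmetric algebras

Let $\mathfrak A$ be a coquasitriangular bialgebra over an arbitrary field. A commutative algebra in the braided category of right $\mathfrak A$-comodules is called *quantum commutative*. A module over it in this category is called *equivariant*.

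**Theorem 6.1.** *Let $A$ be a graded quantum commutative $\mathfrak A$-comodule algebra with $A_0=\Bbbk$, generated by the finite dimensional component $A_1$. Let $M$ be a finitely generated $\mathbb N$-graded equivariant $A$-module. Then every graded equivariant submodule of $M$ is finitely generated, and*
$$H_M(t)=f_1(t)/f_0(t)$$
*with relatively prime $f_0,f_1\in\mathbb Z[t]$, where $f_0(0)=1$ and all roots of $f_0$ are positive real numbers. For $M=A$ the polynomial $f_0$ has at most $\dim A_1$ distinct roots.*

*Proof.* The module $M$ has a finite filtration whose factors are each generated by one homogeneous component. So we may assume that $M$ is generated by $X=M_0\neq0$. We may also assume that $A_1\ne0$.

Apply Proposition 3.2 to $Y=X\oplus A_1$. The resulting functor preserves dimensions and strict inclusions. By (4.1) and Corollary 5.4, $M$ satisfies the ascending chain condition on graded equivariant submodules. By the same corollary $H_A$ and $H_{A\oplus M}=H_A+tH_M$ are rational with positive real poles.

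By Fatou's lemma, a rational power series with integer coefficients is a quotient of relatively prime integer polynomials with $f_0(0)=1$. Let $\alpha_1,\dots,\alpha_s$ be the distinct reciprocal roots of $f_0$. They are algebraic integers permuted by the Galois group, so their product is a positive integer. The inequality of arithmetic and geometric means gives $s\le\sum\alpha_l$. For $M=A$ this sum is at most $\dim A_1$, by (H) for the system generated by $A_1$. $\square$

**Theorem 6.2.** *Let $R$ be any braiding on a finite dimensional vector space $V$ over any field, and let $q\ne0$. Then*
$$H_{\mathbb S(V,R)}(t)=f_1(t)/f_0(t)$$
*where $f_0,f_1\in\mathbb Z[t]$ have constant term $1$, all roots of $f_0$ are positive real numbers, and $f_0$ has at most $\dim V$ distinct roots. The same holds for $A(R)$ and $A(R',R)$, for any second braiding $R'$, with $\dim V$ replaced by the number of generators.*

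*Proof.* The operator $q^{-1}R$ is also a braiding, so we may take $q=1$. The bialgebra $A(R)$ has a coquasitriangular structure for which $c_{V,V}=R$ [17]. The component of degree $n$ in $\mathbb S(V,R)$ is the space of $B_n$-coinvariants of $V^{\otimes n}$. Hence $\mathbb S(V,R)$ is quantum commutative, and Theorem 6.1 applies.

If $R'$ is a braiding on $V'$, then $A(R',R)$ is the algebra $\mathbb S(V'^*\otimes V,\mathcal R)$ with $q=1$, where $\mathcal R=(R'^*)^{-1}\otimes R$ (see [24, section 5]). The operator $\mathcal R$ is a braiding. Finally, $A(R)=A(R,R)$. $\square$

**Remark.** For a Hecke symmetry, the $R$-skewsymmetric algebra $\mathbb T(V)/(\operatorname{Ker}(R-q))$ is quantum commutative with respect to the braiding $-R$. So Theorem 6.1 covers it too.

Negativity of the zeros, proved in [14], [8], [24], does not extend to general braidings. Take $\Bbbk=\mathbb Q$, $q=1$, and $R(x_i\otimes x_j)=q_{ij}\,x_j\otimes x_i$ for $0\le i,j\le3$, where $q_{ij}=-1$ if $i=j$ or $i=0$, and $q_{ij}=1$ otherwise. The Hilbert series of $\mathbb S(V,R)$ is $(1+t)^3+t$, which has two nonreal zeros.

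**Corollary 6.3.** *Let $C$ be a finite dimensional subcoalgebra of a coquasitriangular bialgebra $\mathfrak A$, and let $C^n$ denote the span of the products of $n$ elements of $C$. The series $\sum(\dim C^n)t^n$ is rational with positive real poles. The sequence $\dim C^n$ either grows exponentially or is a polynomial in $n$ for large $n$. In particular, the Gelfand–Kirillov dimension of $\mathfrak A$ is an integer or infinite.*

*Proof.* Let $\mathbf r$ be the coquasitriangular form of $\mathfrak A$. Then $\mathbf r^{-1}\otimes\mathbf r$ makes $\mathfrak A^{\rm cop}\otimes\mathfrak A$ coquasitriangular. This bialgebra coacts on $\bigoplus_nC^n$, and the identity
$$ab=\sum\mathbf r^{-1}(a_{(1)},b_{(1)})\,b_{(2)}a_{(2)}\,\mathbf r(a_{(3)},b_{(3)})$$
says that $\bigoplus_nC^n$ is quantum commutative. So Theorem 6.1 applies.

The reciprocals of the poles are positive, and their product is a positive integer. Hence either one of them exceeds $1$ or all of them equal $1$. For the last assertion, note that each finite subset of $\mathfrak A$ lies in some $C$ containing $1$. $\square$

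## 7. The homology of the braid groups

Let $R$ be a braiding on a finite dimensional vector space $V$, and put
$$M_i=\bigoplus_{n\ge0}H_i(B_n,V^{\otimes n}).$$
Then $M_0$ is the algebra $\mathbb S=\mathbb S(V,R)$ with $q=1$. The inclusions $B_n\times B_l\to B_{n+l}$ make each $M_i$ a graded $\mathbb S$-module with finite dimensional components. It is equivariant for $A(R)$, since the braids act by comodule maps.

**Theorem 7.1.** *For each $i\ge0$ the $\mathbb S$-module $M_i$ is finitely generated, and the series $\sum_n\dim H_i(B_n,V^{\otimes n})\,t^n$ is rational with positive real poles.*

*Proof.* We follow the argument of Ellenberg, Venkatesh and Westerland, with Theorem 6.1 supplying the required finiteness. By [10, section 5], up to a change of conventions, the sets $B_n/B_{n-p}$ with $1\le p\le n$ are the sets of $(p-1)$-simplices of an $(n-2)$-connected semisimplicial $B_n$-set. Its face maps are
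$$gB_{n-p}\mapsto g\,(\sigma_{n-p+1}\cdots\sigma_{n-p+j})^{-1}B_{n-p+1}\qquad(0\le j<p).$$
Tensor the augmented chain complex with $V^{\otimes n}$, take the homology of $B_n$, and sum over $n$. This gives a spectral sequence with
$$E^1_{p,l}=M_l\otimes V^{\otimes p}\qquad(p,l\ge0)$$
such that $E^\infty_{p,l}$ vanishes in all degrees $n>p+l$. The first differential is $\partial_p=\sum_{j<p}(-1)^jd_j$. Here $d_j$ moves the $(j+1)$st factor $V$ to the front by means of $c_{V^{\otimes j},V}$ and lets it act on $M_l$.

Transport the module structure of $V^{\otimes p}\otimes M_l$ to $M_l\otimes V^{\otimes p}$ by the braiding. The action $\mu_p:M_l\otimes V^{\otimes p}\otimes V\to M_l\otimes V^{\otimes p}$ is then the last face map, so
$$\partial_{p+1}=\partial_p\otimes1_V+(-1)^p\mu_p.$$
This formula and $\partial^2=0$ imply that $\partial$ is a homomorphism of modules. The formula also shows that $V$ multiplies cycles into boundaries. Thus $E^2_{p,l}$ is an equivariant subquotient of $V^{\otimes p}\otimes M_l$ which is annihilated by $V$.

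Assume by induction that $M_l$ is finitely generated for all $l<i$. By Theorem 6.1 each $E^2_{p,l}$ with $l<i$ is finitely generated, and hence finite dimensional. The higher differentials reaching the position $(0,i)$ start from finitely many such terms. So in all large degrees
$$M_i/M_iV=E^2_{0,i}=E^\infty_{0,i}=0.$$
Therefore $M_i$ is finitely generated, and Theorem 6.1 gives the assertion about its Hilbert series. $\square$
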